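\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\I{\mathrm{i}}
\newcommand\E{\mathrm{e}}
\newcommand\trig{\mathop{\mathrm{trig}}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Zm{\mathbb{Z}_-}
\newcommand\Hop{\mathcal{H}}
\newcommand\tHop{\tilde{\Hop}}

\title[Diagonalizability and root systems]{Diagonalizability of
  trigonometric-type Hamiltonians associated to root systems, for
  arbitrary coupling constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Olshanetsky-Perelomov Hamiltonians, Heckman-Opdam
  polynomials, Jordan blocks, root systems}

\begin{document}
\begin{abstract}
For every irreducible root system we determine the exact set of
complex coupling constants at which the trigonometric
Olshanetsky-Perelomov Hamiltonian can be diagonalized on its flag of
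invariant subspaces. This replaces the sufficient condition of Kamran
and Milson by a necessary and sufficient one. Jordan blocks occur on
an explicit family of hyperplanes, apart from exceptions which we list
in full. In the simply laced case the result also gives the exact set
of poles of the Heckman-Opdam polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The many-body models of Calogero and Sutherland \cite{C,Su}, and their
extensions to root systems by Olshanetsky and Perelomov \cite{OP}, can
be solved by linear algebra. Once the ground state is factored out,
the trigonometric Hamiltonian acts triangularly on Weyl-invariant
trigonometric polynomials. Kamran and Milson \cite[Theorem 1]{KM}
showed that this action is diagonalizable when the coupling constants
are non-negative. The eigenfunctions are the Jacobi polynomials of
Heckman and Opdam \cite{HO}. Kamran and Milson also observed that
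diagonalizability fails at some negative couplings, without
identifying them.

In this paper we identify them, for all root systems and all complex
values of the coupling constants. A Jordan block requires two dominant
weights at which all the quantum integrals take the same values. There
are two difficulties. One must decide when such a pair exists, and one
must decide whether it really produces a Jordan block. Both matter.
For $E_8$, the coupling $-3/28$ produces a Jordan block and $-1/28$
does not. For $G_2$ with both couplings equal to $-1/3$, such a pair
exists and the Hamiltonian is diagonalizable all the same.
Theorem~\ref{thm:ade} gives the answer for the simply laced systems,
Theorem~\ref{thm:bc} for $B_n$, $C_n$ and $BC_n$, and
Theorem~\ref{thm:fg} for $G_2$ and $F_4$. The starting point is that
diagonalizability is equivalent to the existence of limits of the
Jacobi polynomials along one line in the space of couplings. This
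allows Jordan blocks to be detected by product formulas.

Several earlier results are close to ours. Sahi \cite{Sa} found
explicit common denominators for the Jacobi polynomials. These bound
the set of poles from above but do not determine it. In type $A$ the
denominators are well understood \cite{KS}, and the $A_n$ and rank one
cases of our theorems should be regarded as known. Regularity of
particular families of polynomials of types $A$ and $BC$ at special
parameters is proved in \cite{FJMM,Ka,KMSV}, and low-lying
eigenfunctions for $E_8$ are listed in \cite{FGP}. For arbitrary
reduced root systems, the closest work is Cherednik's analysis
\cite{Ch} of the irreducibility and semisimplicity of the polynomial
representation of the double affine Hecke algebra; see also
\cite{DJO,Et}. Those are properties of the space of all polynomials,
and they differ from the one studied here. Already for $A_1$,
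reducibility occurs at $-\frac12,-\frac32,\dots$, whereas Jordan
blocks occur at $-1,-2,\dots$. Semisimplicity on all polynomials can
fail merely because a spectral parameter lies on a mirror, which need
not affect the invariants. To our knowledge, the classification below
has not been given before outside type $A$ and rank one.

\section{Trigonometric-Type Potentials with Complex Coupling Constants.}

Let $R$ be an irreducible root system, with Weyl group $W$, root
lattice $Q$, weight lattice $P$, simple roots $\alpha_i$ and
fundamental weights $\omega_i$. The set $P^+$ of dominant weights
carries the dominance order. We write
$\lambda_\alpha=(\lambda,\check\alpha)$ and
$\lambda=\sum\lambda_i\omega_i=(\lambda_1,\lambda_2,\dots)$, and we
set $\Zm=\{-1,-2,\dots\}$.

A \emph{coupling} is a $W$-invariant function $k:R\to\mathbb C$. Put
$\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha$ and
$F=\prod_{\alpha>0}|\sin\frac\alpha2|^{k_\alpha}$, and let
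$k_{2\alpha}=0$ if $2\alpha\notin R$. The Hamiltonian and its gauge
transform are
\begin{align*}
\Hop&=-\Delta+\frac14\sum_{\alpha>0}
 k_\alpha(k_\alpha+2k_{2\alpha}-1)\|\alpha\|^2\csc^2\frac\alpha2,\\
\tHop&=F^{-1}\Hop F-(\rho,\rho)
 =-\Delta-\sum_{\alpha>0}k_\alpha\cot\frac\alpha2\,\partial_\alpha .
\end{align*}
The operator $\tHop$ acts on the space $\trig(P)^W$ spanned by the
orbit sums $m_\lambda=\sum_{\nu\in W\lambda}\E^{\I\nu}$. We call $k$
\emph{semisimple} if this action is diagonalizable, and
\emph{defective} otherwise.

We use the following facts from \cite[Part I]{HS}. To the
$W$-invariant polynomials $p$ correspond commuting $W$-invariant
differential operators $D_p$, polynomial in $k$, such that
$$D_p\,m_\lambda=p(\lambda+\rho)\,m_\lambda+\text{lower terms}.$$
One of them is $\tHop$, with diagonal entries
$E_\lambda=(\lambda,\lambda+2\rho)$. The Jacobi polynomials
$\phi_\lambda=m_\lambda+\text{lower terms}$ are their joint
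eigenfunctions. They are rational in $k$, their denominators are
products of the factors $E_\lambda-E_\mu$ with $\mu<\lambda$, and for
$k>0$ they are orthogonal with weight $F^2$.

Suppose that $R$ is reduced. Opdam's evaluation formula \cite{Op} is
\begin{equation}\label{eq:eval}
\phi_\lambda(0)=\prod_{\alpha>0}\ \prod_{0\le j<\lambda_\alpha}
\frac{j+\rho_\alpha+k_\alpha}{j+\rho_\alpha}.
\end{equation}
For generic $\xi$ and $k>0$, there is a unique Harish-Chandra series
$\Phi_\xi=\E^{\I(\xi-\rho)}+\cdots$ satisfying
$D_p\Phi_\xi=p(\xi)\Phi_\xi$. The $D_p$ preserve the $W$-invariant
holomorphic germs at the origin, and the germs that solve these
equations are the multiples of the continuation of
\begin{equation}\label{eq:hc}
\Psi_\xi=\sum_{w\in W}c(w\xi)\Phi_{w\xi},\qquad
c(\xi)=\prod_{\alpha>0}\frac{\Gamma(\xi_\alpha)}{\Gamma(\xi_\alpha+k_\alpha)}.
\end{equation}

\section{The Diagonalizability of $\tHop$.}

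The next three theorems are our main results. Together they cover
every irreducible root system.

\begin{theorem}\label{thm:ade}
Let $R$ be simply laced, with Coxeter number $h$. Then $k$ is
defective if and only if $k=-a/d$, where $a,d$ are coprime positive
integers, $d<h$, and $a/d$ is not one of the following exceptions:
\begin{align*}
A_n:\quad&\text{none};\\
D_n:\quad&\tfrac1d\ \text{ with $d$ even and } d\ge n;\\
E_6:\quad&\tfrac16,\ \tfrac19,\ \tfrac29,\ \tfrac1{10};\\
E_7:\quad&\tfrac1{10},\ \tfrac1{12},\ \tfrac1{14},\ \tfrac3{14},\
 \tfrac1{15},\ \tfrac2{15},\ \tfrac1{16};\\
E_8:\quad&\tfrac1{10},\ \tfrac1{12},\ \tfrac1{15},\ \tfrac2{15},\
 \tfrac1{16},\ \tfrac1{18},\ \tfrac1{20},\ \tfrac3{20},\ \tfrac1{21},\
 \tfrac2{21},\ \tfrac1{22},\\
&\tfrac1{24},\ \tfrac5{24},\ \tfrac1{25},\ \tfrac2{25},\ \tfrac3{25},\
 \tfrac4{25},\ \tfrac1{26},\ \tfrac3{26},\ \tfrac1{27},\ \tfrac2{27},\
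 \tfrac1{28}.
\end{align*}
The defective values are exactly the poles of the family
$\{\phi_\lambda\}$.
\end{theorem}

For $BC_n$, let $\kappa$, $g$ and $\sigma-\kappa/2$ be the couplings
of the roots $\epsilon_i$, $\epsilon_i\pm\epsilon_j$ and
$2\epsilon_i$. Set $N_p=-2\sigma-pg$. An integer $p$ with
$0\le p\le2n-2$ is \emph{critical} if $N_p$ is a positive integer. A
critical $p$ is \emph{harmless} if one of the following holds.
\begin{itemize}
\item[(a)] $p\in\{0,2n-2\}$, and either $N_p$ is odd and $\kappa=0$,
  or $N_p$ is even and $\kappa=\pm1$.
\item[(b)] $N_p=1$, and either $p$ is even and $\kappa=0$, or $p$ is
  odd and $\kappa=\pm g$.
\item[(c)] $N_p=2$, $p\in\{1,2n-3\}$ and $\kappa=\pm(1+g)$.
\item[(d)] $g=-1/n$, and either $p=2n-2\ge2$ and $N_p\in\{2,4\}$, or
  $p=2n-3\ge3$ and $N_p=2$.
\end{itemize}

\begin{theorem}\label{thm:bc}
Let $R=BC_n$. If $n=1$ or $g\in\{0,1\}$, then $k$ is defective if and
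only if $p=0$ is critical and does not satisfy {\rm(a)}. In all other
cases, $k$ is semisimple if and only if
\begin{equation}\label{eq:jack}
dg\notin\Zm\quad\text{for }1\le d<n
\end{equation}
and every critical $p$ is harmless.

The system $C_n$ is the case $\kappa=0$. For $B_n$, with short
coupling $s$ and long coupling $g$, the coupling is semisimple if and
only if both $(\kappa,2\sigma)=(s,s)$ and $(\kappa,2\sigma)=(s-1,s+1)$
are semisimple for $BC_n$.
\end{theorem}

\begin{theorem}\label{thm:fg}
Let $R$ be $G_2$ or $F_4$, with short coupling $s$ and long coupling
$l$. Define
\begin{align*}
G_2:\quad S&=\{s,\ s+3l+1,\ 2s+3l\},\qquad L=\{l,\ s+l+1,\ s+2l\};\\
F_4:\quad S&=\{2s,\ s+2l,\ s+4l,\ 3s+2l,\ 3s+4l,\ 5s+6l,\\
&\qquad 2s+2l+1,\ 2s+4l+1,\ 4s+6l+1,\ 3s+6l+2\},\\
L&=\{2l,\ 2s+l,\ s+3l,\ 3s+5l,\ 3s+4l+1,\ 3s+3l+2\}.
\end{align*}
The following sporadic points $(s,l)$ are semisimple:
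\begin{align*}
G_2:\quad&(-\tfrac12,-\tfrac13),\ (-\tfrac12,-\tfrac23),\
 \text{and } (s,s-e)\text{ with }s\in\{\pm\tfrac13,\pm\tfrac23\},\
 e\in\{0,1,2\};\\
F_4:\quad&(-\tfrac14,-\tfrac14),\ (\tfrac14,-\tfrac34),\
 (-\tfrac15,-\tfrac1{10}),\ (-\tfrac18,-\tfrac14),\
 (\tfrac1{12},-\tfrac14),\ (-\tfrac13,-\tfrac1{18}),\\
&(-\tfrac13,-\tfrac7{18}),\ (-\tfrac18,-\tfrac18),\
 (-\tfrac38,-\tfrac38),\ (\tfrac38,-\tfrac58),\
 (\tfrac18,-\tfrac78),\ (-\tfrac18,-\tfrac98).
\end{align*}
Any other point is defective if and only if either $s\notin\{0,1\}$
and $S$ meets $\Zm$, or $l\notin\{0,1\}$ and $L$ meets $\Zm$.
\end{theorem}

The rest of this section contains the tools that do not depend on the
type of $R$. Fix $k$, and let $k+t$ be the coupling obtained by adding
$t$ to every $k_\alpha$. The words \emph{regular}, \emph{pole} and
\emph{order} refer to the point $t=0$ on this line, unless we say
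otherwise. If $\mu<\lambda$, then $E_\lambda-E_\mu$ has positive slope
in $t$, so each $\phi_\lambda$ is defined for generic $t$.

\begin{proposition}\label{prop:limit}
The coupling $k$ is semisimple if and only if every $\phi_\lambda$ is
regular. In that case the limits of the $F\phi_\lambda$ form a basis
of $F\trig(P)^W$, and they are eigenfunctions of $\Hop$ with
eigenvalues $(\lambda+\rho,\lambda+\rho)$.
\end{proposition}
\begin{proof}
If the limits exist, they are a unitriangular family of
eigenfunctions. Conversely, let $k$ be semisimple and suppose that
$t^r\phi_\lambda=f_0+tf_1+\cdots$ with $r\ge1$ and $f_0\ne0$. Along
the line the operator is $H_0+tH_1$, with diagonal entries
$E_\mu+tE'_\mu$. Hence
$$(H_0-E_\lambda)f_0=0,\qquad
(H_0-E_\lambda)f_1+(H_1-E'_\lambda)f_0=0 .$$
Let $\Pi$ be the spectral projection of $H_0$ for $E_\lambda$ on the
span of the $m_\mu$, $\mu\le\lambda$. It is a polynomial in $H_0$, so
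it is triangular. Since $H_0$ is diagonalizable,
$\Pi(H_1-E'_\lambda)f_0=0$. Let $\mu$ be maximal in the support of
$f_0$. Then $\mu<\lambda$ and $E_\mu=E_\lambda$. The coefficient of
$m_\mu$ in the last identity gives $E'_\mu=E'_\lambda$, which is
false.
\end{proof}

For the remainder of the section $R$ is reduced. A set $I$ of simple
roots generates a parabolic subsystem $R_I$, with root lattice $Q_I$.

\begin{proposition}\label{prop:levi}
If $\lambda-\mu\in Q_I$, the coefficient of $m_\mu$ in $\phi_\lambda$
equals the corresponding coefficient for $R_I$. Hence a coupling that
is semisimple for $R$ is semisimple for $R_I$.
\end{proposition}
\begin{proof}
The coefficients $n_\mu$ of $\E^{\I\mu}$ in $\phi_\lambda$ satisfy the
recursion \cite{HO}, \cite[Proposition 19]{KM}
$$(E_\lambda-E_\mu)\,n_\mu=2\sum_{\alpha>0}\sum_{j\ge1}
k_\alpha(\alpha,\mu+j\alpha)\,n_{\mu+j\alpha}.$$
For $\lambda-\mu\in Q_I$ only roots of $R_I$ contribute. Moreover, the
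vectors $\rho$ of $R$ and of $R_I$ differ by a vector orthogonal to
$Q_I$. This proves the first claim, and Proposition~\ref{prop:limit}
gives the second.
\end{proof}

Let $R_k=\{\alpha:\rho_\alpha\in\Z\}$, and let $W_k$ be its Weyl
group. Call $\lambda,\mu\in P^+$ \emph{linked} if $\lambda-\mu\in Q$
and $\lambda+\rho\in W(\mu+\rho)$. By \cite[\S3.4]{Hu} this is
equivalent to $\lambda+\rho\in W_k(\mu+\rho)$. An orbit of $W_k$ has
only one $R_k$-dominant element. So one of any two distinct linked
weights, say $\mu$, satisfies $(\mu+\rho)_\beta<0$ for a simple root
$\beta$ of $R_k$. In particular $\rho_\beta\in\Zm$.

Call a linked pair $\mu<\lambda$ \emph{inessential} if
$\lambda-\mu\in Q_I$ for a proper subset $I$ such that $k$ is
semisimple for $R_I$, and \emph{essential} otherwise. Let $v(\lambda)$
be the order of \eqref{eq:eval}. Part (i) below is a standard
argument; compare \cite[\S2.3]{FJMM}.

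\begin{proposition}\label{prop:link}
\begin{itemize}
\item[(i)] If $\lambda$ is linked to no lower weight, then
  $\phi_\lambda$ has no pole at $k$ as a function of all the
  couplings.
\item[(ii)] Suppose that $R$ has two root lengths. Let $Z$ be the
  union of those lines $\rho_\alpha=-N$, with $\alpha>0$ and
  $-N\in\Zm$, at whose generic points two distinct weights are linked.
  Then every $k\notin Z$ is semisimple.
\item[(iii)] Suppose that each $\lambda$ is the larger member of at
  most one essential pair, and that $v$ vanishes on both members of
  each essential pair. Then $k$ is semisimple.
\end{itemize}
\end{proposition}
\begin{proof}
For each dominant $\nu<\lambda$ not linked to $\lambda$, choose $p$
with $p(\nu+\rho)\ne p(\lambda+\rho)$ at $k$. Apply to $m_\lambda$ all
the operators $(D_p-p(\nu+\rho))/(p(\lambda+\rho)-p(\nu+\rho))$. The
result has no pole at $k$, and it has the form
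$\phi_\lambda+\sum c_\nu\phi_\nu$, summed over the linked
$\nu<\lambda$. This proves (i).

In the situation of (ii), the polar set of $\phi_\lambda$ is a union
of lines. By (i), at each point of such a line there is a linked pair
and some $\rho_\alpha$ lies in $\Zm$. The line is therefore contained
in $Z$.

For (iii), let $\lambda$ be minimal such that $\phi_\lambda$ has a
pole. Then some $c_\nu$ has a pole. If $\nu$ is maximal with this
property, the coefficient of $m_\nu$ in $\phi_\lambda$ has a pole, so
$\nu<\lambda$ is essential by Proposition~\ref{prop:levi}. The same is
then true for every linked weight below $\nu$. Hence $c_\nu$ is the
only coefficient with a pole, and
$\phi_\lambda(0)+c_\nu\phi_\nu(0)$ is regular. This contradicts
$v(\lambda)=v(\nu)=0$.
\end{proof}

The next lemma is used to rule out linkage.

\begin{lemma}\label{lem:pivot}
Let $\lambda,\mu$ be linked, and write $\lambda-\mu=\sum n_\beta\beta$
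in the simple roots of $R_k$. Let $\beta$ be one of these, orthogonal
to all the others. Suppose there is a node $i$ such that
$(\beta,\alpha_i)<0$, the coefficient of $\check\alpha_i$ in
$\check\beta$ is at least $-\rho_\beta$, and
$n_\gamma(\gamma,\alpha_i)=0$ for all $\gamma\ne\beta$. Then
$n_\beta=0$.
\end{lemma}
\begin{proof}
Otherwise, exchanging $\lambda$ and $\mu$ if necessary, we have
$0<n_\beta=-(\mu+\rho)_\beta$. Thus $\mu_\beta<-\rho_\beta$, which
forces $\mu_i=0$. Then $\lambda_i=n_\beta(\beta,\check\alpha_i)<0$, a
contradiction.
\end{proof}

To detect Jordan blocks we use the extremal Pieri coefficients. Their
product form is known (see \cite[\S5.3]{M} and \cite{DE}), and we
recall the argument in our normalization. Put
$$b_k(y)=\frac{(y+k)(y+1-k)}{y(y+1)}=1-\frac{k(k-1)}{y(y+1)} .$$

\begin{proposition}\label{prop:pieri}
Let $\lambda,\mu\in P^+$, and let $\pi$ be the dominant conjugate of
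$\mu-\lambda$. The coefficient of $\phi_\mu$ in $m_\pi\phi_\lambda$ is
$$\psi(\lambda,\mu)=\prod_{\alpha>0}\
\prod_{\mu_\alpha\le j<\lambda_\alpha}b_{k_\alpha}(j+\rho_\alpha).$$
If some $\psi(\lambda,\mu)$ has a pole, then $k$ is defective.
\end{proposition}
\begin{proof}
Expand formally
$m_\pi\Phi_\xi=\sum_{\nu\le\pi}a_\nu(\xi)\Phi_{\xi+\nu}$. The $a_\nu$
are rational in $(\xi,k)$, and $a_\pi=1$. For generic $k$ we have
$\Phi_{\lambda+\rho}=\phi_\lambda$, so the required coefficient is
$a_{\mu-\lambda}(\lambda+\rho)$. By orthogonality,
$a_\nu(\lambda+\rho)=0$ unless $\nu\ge w_0\pi$, where $w_0$ is the
longest element of $W$. These points are Zariski dense, so the sum is
finite.

By \eqref{eq:hc}, $m_\pi\Psi_\xi$ is the sum over $\nu$ of the joint
eigenfunctions $\sum_w c(w\xi)a_{w\nu}(w\xi)\Phi_{w(\xi+\nu)}$. For
generic $\xi$ each of these is obtained from $m_\pi\Psi_\xi$ by
applying some $D_p$, so it is a multiple of $\Psi_{\xi+\nu}$. Hence
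$c(w\xi)a_{w\nu}(w\xi)/c(w\xi+w\nu)$ does not depend on $w$. If
$w\nu=\pi$, we obtain
$$a_\nu(\xi)=\frac{c(\xi+\nu)\,c(w\xi)}{c(\xi)\,c(w\xi+w\nu)} .$$
The factors of the positive roots with $\nu_\alpha\ge0$ cancel, and
the others give $\psi$. The last assertion follows from
Proposition~\ref{prop:limit}.
\end{proof}

Each linear factor in $\psi$ vanishes to order at most one. The order
of $\psi$ is therefore the number of numerators that vanish at $k$,
less the number of denominators that do. We record the arguments of
$b$ by their values at $k$. Two remarks will be used repeatedly.

First, if $k_\alpha\in\{0,1\}$, every factor $b_{k_\alpha}(y)$ has
order zero. Otherwise $b_{k_\alpha}(0)$ has a pole.

Second, let $\beta$ be a dominant root and let
$\lambda=\mu+m\beta$, where $m=-(\mu+\rho)_\beta>0$. The map
$\alpha\mapsto-s_\beta\alpha$ pairs off the roots $\alpha\ne\beta$
that contribute to $\psi(\lambda,\mu)$. It replaces each argument $y$
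by $-1-y$, which does not change the order of $b_k(y)$. So the order
of $\psi$ is twice that of the \emph{half product}, which consists of
$b_{k_\beta}(0)\cdots b_{k_\beta}(m-1)$ and the factors of one root
from each pair.

\section{The Simply Laced Root Systems.}

We number the nodes as in \cite{Bou} and write a root as the word
$c_1c_2\cdots$ of its coefficients. Here $\rho_\alpha$ is $k$ times
the height of $\alpha$. The number of roots of height $d$ is the
number of exponents that are at least $d$. For a positive root
$\gamma$, write $\gamma=\gamma^+-\gamma^-$, where $\gamma^\pm$ are
dominant and involve disjoint sets of fundamental weights. Set
$r(\gamma)=(\gamma^-,\gamma)$.

\begin{lemma}\label{lem:ade}
Let $\gamma$ be a root of height $d$ with some coefficient $c_i=1$. If
$a>r(\gamma)$ is coprime to $d$, then $k=-a/d$ is defective.
\end{lemma}
\begin{proof}
Put $\mu=\gamma^-+(a-r(\gamma))\omega_i$ and
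$\lambda=\mu+\gamma-\omega_i$. Both are dominant, and $\gamma$
contributes the pole $b_k(0)$ to $\psi(\lambda,\mu)$. Any other
contributing root $\delta$ has $(\gamma,\delta)=1$ and
$c_i(\delta)=0$. So $\gamma-\delta$ is a positive root, and $\delta$
has height $e<d$. Its numerators are $\mu_\delta+1+k(e-1)$, which is
not zero, and $\mu_\delta+k(e+1)$. The latter is an integer only if
$\delta=\gamma-\alpha_i$, and then it equals $-\mu_i\ne0$.
\end{proof}

The table lists all roots of the heights shown. The column $r$ is the
least value of $r(\gamma)$ in the row, and the subscripts are nodes
for Lemma~\ref{lem:pivot}.
$$\begin{array}{c|c|c|l}
&d&r&\text{roots of height }d\\\hline
E_6&6&1&111210_3,\ 011211_5,\ 111111_4\\
&9&2&112221_4\\
&10&1&112321_2\\\hline
E_7&10&1&1123210_2,\ 1122211_4,\ 1112221_3\\
&12&1&1123221_5,\ 1223211_6\\
&14&3&1223321_4\\
&15&2&1224321_3\\
&16&1&1234321_1\\\hline
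E_8&15&2&12243210_3,\ 12233211_4,\ 11233221_6,\ 12232221_5\\
&16&1&12343210_1,\ 12243211_3,\ 12233221_4,\ 11233321_2\\
&18&1&12243321_5,\ 12343221_6,\ 22343211_7\\
&20&3&12344321_4,\ 22343321_5\\
&21&3&12354321_2,\ 22344321_4\\
&22&1&22354321_3,\ 13354321_1\\
&24&5&23454321_4\\
&25&4&23464321_5\\
&26&3&23465321_6\\
&27&2&23465421_7\\
&28&1&23465431_8
\end{array}$$

\begin{proof}[Proof of Theorem \ref{thm:ade}]
The statement about poles is Proposition~\ref{prop:limit}. By
Proposition~\ref{prop:link}(i), a defective $k$ has the form $-a/d$
with $d<h$.

We first show that the non-exceptional values are defective. The
highest root of a parabolic subsystem has $r(\gamma)=0$.
Lemma~\ref{lem:ade} therefore covers all $a$ in the following cases:
type $A_n$; type $D_n$ with $d<n$ or $d$ odd; type $E_6$ with $d\le5$
or $d=7,11$; and types $E_7,E_8$ with $d\le7$ or $d=9,11,17$. In
$D_n$, the roots $\epsilon_i+\epsilon_{i+2}$ have $r=1$ and cover even
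$d\ge n$ with $a>1$. The lemma also covers $a>r$ in each row of the
table.

Next let $(R,d,i)$ be one of $(E_6,8,1)$, $(E_7,13,7)$, $(E_8,19,8)$,
$(E_8,23,8)$, $(E_8,29,8)$, and consider $\psi(a\omega_i,0)$. Only
roots of heights $d-1$, $d$, $d+1$ affect its order. Those of height
$d-1$ have $c_i\le1$ and give no zero. Each root of height $d$ has
$c_i\ge1$ and gives a pole. Each root of height $d+1$ gives at most
one zero, and there are fewer of them because $d$ is an exponent. So
$-a/d$ is defective.

Proposition~\ref{prop:levi} carries these conclusions from $E_6$ to
$E_7$ to $E_8$. There remains $d=14$ in $E_8$. In
$\psi(\omega_7+(2a-2)\omega_8,\,2a\omega_8)$ the root of height $28$
gives a pole. The other factors are $b_k(\rho_\delta)$, for the roots
$\delta$ of $E_7$ with $c_7=1$. They have order zero, except that for
$a=1$ there is one pole, at height $14$, and one zero, at height $15$.
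So $-a/14$ is defective.

We now show that at the exceptional values no two distinct weights are
linked. If $2d\ge h$, the positive roots of $R_k$ are those of height
$d$, and they are mutually orthogonal. In each row of the table,
Lemma~\ref{lem:pivot} applies to the roots from left to right and
gives $\lambda=\mu$. In $D_n$ the roots are
$\epsilon_{c-j}+\epsilon_{c+j}$, where $c=n-d/2$ and $1\le j<c$. The
lemma applies for $j=1,2,\dots$ in turn, with the node $c+j-1$. Two
values for $E_8$ are left.

Let $k=-1/12$. The simple roots of $R_k$ are
$$12232110,\quad 11222211,\quad 11232111,\quad 11122221,\quad
\beta=11232210 .$$
The only other positive root is the sum of the first two. Suppose that
$\lambda\ne\mu$ are linked. One of them, say $\mu$, is orthogonal to
one of these five roots, so it is a multiple of $\omega_8$.
Lemma~\ref{lem:pivot} with node $5$ gives $n_\beta=0$. Hence
$\lambda_\beta=\mu_\beta=0$, and $\lambda$ is also a multiple of
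$\omega_8$. This is impossible, because the numbers
$E_{j\omega_8}=2j^2-29j/6$ are distinct.

Let $k=-1/10$. The simple roots $\beta_1,\dots,\beta_6$ of $R_k$ are
$$11232100,\ \ 11222110,\ \ 11122210,\ \ 11221111,\ \ 11122111,\ \
01122211 .$$
The other positive roots are $\beta_2+\beta_6$ and $\beta_3+\beta_4$.
For linked $\lambda\ne\mu$, the first seven coordinates of
$\lambda-\mu=\sum n_j\beta_j$ are
\begin{gather*}
n_3+n_5-n_6,\quad -n_1,\quad n_2-n_3+n_4-n_5,\quad n_1-n_2,\\
n_2-n_4+n_5,\quad -n_2+n_3-n_5+n_6,\quad -n_1+n_2-n_6 .
\end{gather*}
Lemma~\ref{lem:pivot} with node $2$ gives $n_1=0$, so
$(\lambda,\beta_1)=(\mu,\beta_1)$. We may assume that $\mu$ is
orthogonal to some $\beta_j$, so that $\mu_2=\dots=\mu_6=0$.

If $\mu_1=0$, the first six coordinates of both weights vanish. This
gives $n_2=n_3=0$ and $n_4=n_5=n_6$, and by symmetry we may take
$n_5>0$. Then $(\mu,\beta_5)=0$, so $\mu=0$ and $\lambda_7<0$, a
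contradiction. If $\mu_1>0$, then $\mu$ is a multiple of $\omega_1$,
and both weights are positive on $\beta_1,\dots,\beta_5$. Hence
$n_3=n_4=n_5=0$. Now $\lambda_3=n_2=-\lambda_4$ gives $n_2=0$, and
$\lambda_6=n_6=-\lambda_7$ gives $n_6=0$. So $\lambda=\mu$, again a
contradiction.
\end{proof}

\section{The Root Systems $B_n$, $C_n$ and $BC_n$.}

For $BC_n$ we expand in Jack polynomials, as in \cite{BO}. The space
$\trig(P)^W$ consists of the symmetric polynomials in
$x_i=\sin^2(\epsilon_i/2)$. In this section the indices run from $0$
to $n-1$, and a weight is written as a partition
$\lambda_0\le\dots\le\lambda_{n-1}$. Its boxes are the pairs $(i,j)$
with $0\le j<\lambda_i$. The $i$th component of $\rho$ is
$\sigma+ig$, so adding the box $(i,j)$ increases $E_\lambda$ by
$$z(i,j)=2j+1+2\sigma+2ig .$$
Let $\partial=\sum\partial_i$ and
$T=\sum x_i^2\partial_i^2+2g\sum_{i\ne j}x_i^2(x_i-x_j)^{-1}\partial_i$.
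The change of variables gives
\begin{equation}\label{eq:hx}
\tHop=T+(2\sigma+1)\sum x_i\partial_i-\tfrac12[\partial,T]
-\tfrac12(2\sigma+1+\kappa)\,\partial .
\end{equation}
In each degree, $T$ is the operator of type $A_{n-1}$ plus a constant.
By Theorem~\ref{thm:ade}, condition \eqref{eq:jack} is therefore
necessary for semisimplicity. It also ensures that the monic Jack
polynomials $J_\lambda$, which diagonalize $T$, exist.

\begin{proposition}\label{prop:jack}
Assume \eqref{eq:jack} and $g\ne0$. Then
$$\tHop J_\lambda=E_\lambda J_\lambda-\frac12\sum_{\mu=\lambda-\epsilon_i}
(z(i,\mu_i)+\kappa)\,a_{\lambda\mu}J_\mu,\qquad
a_{\lambda\mu}=(\lambda_i+ig)\prod_{r<i}b_g(\mu_i-\mu_r+(i-r)g).$$
All factors of $a_{\lambda\mu}$ are finite. The only one that can
vanish has $i=n-1$ and $r=0$, and it vanishes exactly when
$\mu_{n-1}-\mu_0=-ng$.
\end{proposition}
\begin{proof}
Let $X=\sum x_i^{-1}$. Then $\partial=X-\frac12[T,X]$. The Pieri rule
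expresses $XJ_\lambda$ through the $J_{\lambda-\epsilon_i}$, with the
coefficients of Proposition~\ref{prop:pieri}. The eigenvalues of $T$
at $\lambda$ and at $\mu=\lambda-\epsilon_i$ differ by $2(\mu_i+ig)$.
Hence $\partial J_\lambda=\sum a_{\lambda\mu}J_\mu$, which is a form
of a formula of Lassalle (see \cite[\S3.2]{FJMM}). Now use
\eqref{eq:hx}. The remaining claims follow from \eqref{eq:jack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bc}]
The operator for $C_n$ is that of $BC_n$ with $\kappa=0$. For $B_n$,
the space $\trig(P)^W$ is the sum of the symmetric polynomials in the
$x_i$ and their multiples by $\prod\cos(\epsilon_i/2)$. Absorbing this
product into $F$ gives the two parameter sets in the statement.

If $g\in\{0,1\}$, the variables in $\Hop$ separate. Up to a constant,
$\tHop$ is then induced by the $BC_1$ operator on its $n$th symmetric
or exterior power. It is diagonalizable exactly when the $BC_1$
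operator is, since a Jordan block survives multiplication by $n-1$
eigenvectors of large distinct degrees. We may therefore assume
\eqref{eq:jack} and $g\notin\{0,1\}$. For $n=1$ the value of $g$ plays
no part.

\emph{Necessity.} Let $k$ be semisimple, let $p$ be critical, and put
$N=N_p$. The $J_\nu$ with $\mu\subset\nu\subset\lambda$ span a
subquotient, on which $\tHop$ must be diagonalizable. Rows of index
larger than those being changed are taken to be long.

Suppose first that $p=2i$. If $N$ is odd, take
$\mu_0=\dots=\mu_i=(N-1)/2$ and $\lambda=\mu+\epsilon_i$. The added
box has $z=0$, and $a_{\lambda\mu}\ne0$, so $\kappa=0$. If $N$ is
even, take $\mu_i=N/2-1$ and $\lambda=\mu+2\epsilon_i$. The added
boxes have $z=\mp1$, so one of the two off-diagonal entries must
vanish. Thus $\kappa=\pm1$, or else $i=n-1\ge1$ and
$-ng\in\{\mu_i-\mu_0,\mu_i-\mu_0+1\}$ for every choice of $\mu_0$. The
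choices $\mu_0=\mu_i$ and $\mu_0=0$ then give $g=-1/n$ and $N\le4$,
which is (d). This settles $p\in\{0,2n-2\}$, and also even $p$ with
$N=1$.

Next let $\lambda=\mu+\epsilon_i+\epsilon_{i'}$, where $i'<i$,
$i+i'=p$ and $\mu_i+\mu_{i'}=N-1$. The added boxes have values
$\pm z$, where $z=\mu_i-\mu_{i'}+(i-i')g$, and $z\notin\{0,\pm1\}$ by
our assumptions on $g$. Summing over the two orders of removal, the
obstruction to diagonalizability is
$$C(\kappa^2-z^2)\,\frac{b_g(z)-b_g(z-1)}{z}
=C(\kappa^2-z^2)\,\frac{2g(g-1)}{z^2(z^2-1)} .$$
Here $C$ is the product of the factors of the coefficients $a$ that
are common to both orders. The formula remains valid when
$\mu+\epsilon_{i'}$ is not a partition, because then $z=g$ and
$b_g(z-1)=0$. Consequently
\begin{equation}\label{eq:alt}
\kappa=\pm z,\qquad\text{or}\qquad
i=n-1,\quad i'>0,\quad \mu_i-\mu_0=-ng .
\end{equation}
For odd $p$ and $N=1$, the rows $(p\pm1)/2$ give $\kappa=\pm g$. So
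(b) holds whenever $N_p=1$. If the second alternative of
\eqref{eq:alt} occurs with $\mu_{i'}=0$, then $p-n$ is critical with
$N_{p-n}=1$, and therefore
\begin{equation}\label{eq:alt2}
ng=1-N,\qquad \kappa=0\ \text{ if $p-n$ is even},\qquad
\kappa=\pm g\ \text{ if $p-n$ is odd}.
\end{equation}
Three cases remain. Note that for $n\ge3$ the number $2g$ is not a
non-positive integer.

Let $p$ be even, $0<p<2n-2$ and $N\ge2$. We know that $\kappa=0$ for
odd $N$ and $\kappa=\pm1$ for even $N$. Use the rows $p/2\pm1$, with
$\mu_{i'}=0$ and the row between them of length $1$. Then
$z=N-1+2g\ne\pm\kappa$, so $p=2n-4$ and \eqref{eq:alt2} holds. As
$\kappa\ne\pm g$, it follows that $n$ is even, $\kappa=0$ and $N$ is
odd. Then $(n/2)g\in\Zm$, contrary to \eqref{eq:jack}.

Let $p$ be odd and $N=2$. The rows $(p\pm1)/2$ give either
$\kappa=\pm(1+g)$ or (d). Suppose that $1<p<2n-3$, and use the rows
$(p\pm3)/2$ as well. Then $z=1+3g$, and \eqref{eq:alt},
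\eqref{eq:alt2} give $1+g\in\{\pm(1+3g),0,\pm g\}$. This forces
$g\in\{0,-\frac12,-1\}$, which is excluded. So (c) or (d) holds.

Let $p$ be odd and $N\ge3$, and use the rows $(p\pm1)/2$. Take first
$\mu_{i'}=1$. If $i'>0$, then $\mu_0$ can be either $0$ or $1$, so in
every case $\kappa=\pm(N-3+g)$. Now take $\mu_{i'}=0$. The equality
$\kappa=\pm(N-1+g)$ would give $g=2-N$. Hence $p=2n-3$, $n\ge3$, and
\eqref{eq:alt2} holds. Since $N-3+g$ is neither $0$ nor $-g$, we get
$N=3$ and $n$ even. Then $(n/2)g=-1$, contrary to \eqref{eq:jack}.

\emph{Sufficiency.} Suppose that every critical $p$ is harmless, and
fix $\lambda$. Let $U$ be the span of the $J_\nu$ such that
$\nu\subset\lambda$ and the skew diagram $\lambda/\nu$ has no box with
$z=-\kappa$. If $g=-1/n$ and $\lambda_{n-1}-\lambda_0\ge2$, require
also that $\nu_{n-1}-\nu_0\ge2$. (This last condition defines one of
the ideals of \cite{FJMM}.) By Proposition~\ref{prop:jack}, $U$ is
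invariant under $\tHop$, and it remains so when $\sigma$ varies with
$g$ and $2\sigma+\kappa$ fixed. For generic $\sigma$ we have
$E_{\nu'}\ne E_\nu$ whenever $\nu'\subsetneq\nu$, so $U$ is spanned by
the corresponding $\phi_\nu$. By continuity, $U$ is invariant under
all the quantum integrals at the given coupling, with spectral
parameters $\nu+\rho$.

It suffices to show that $\nu+\rho\notin W(\lambda+\rho)$ for the
$\nu\ne\lambda$ occurring in $U$. For then $U$ contains a joint
eigenvector with leading term $J_\lambda$, and these eigenvectors form
a basis. Suppose that $\nu+\rho\in W(\lambda+\rho)$. Comparing the
even power sums of $\lambda+\rho$ and $\nu+\rho$, we find that
$\sum_{\lambda/\nu}f(z)=0$ for every odd polynomial $f$. So for each
box $(i,j)$ of $\lambda/\nu$ there is a box $(i',j')$ of
$\lambda/\nu$, possibly the same, with the opposite value of $z$. Then
$p=i+i'$ is critical, with $N_p=j+j'+1$.

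In case (a) the two boxes lie in one row. The boxes between them
belong to $\lambda/\nu$ and include the value $z=0$ if $N_p$ is odd,
and both values $\pm1$ if $N_p$ is even. In case (b) they lie in one
column, and we obtain $z=0$ for even $p$ and both values $\pm g$ for
odd $p$. In case (c) they lie in adjacent rows $i-1$ and $i$, and
$\lambda/\nu$ contains $(i,1)$ and $(i-1,0)$, with values $\pm(1+g)$.
In each case there is a box with $z=-\kappa$, contrary to the
definition of $U$.

So all the boxes are paired through the single $p$ that satisfies (d).
If $p=2n-2$, then $\lambda/\nu$ lies in row $n-1$ and contains the
boxes with $j=N_p/2-1$ and $j=N_p/2$. If $p=2n-3$, it lies in the rows
$n-1$ and $n-2$ and contains $(n-1,1)$ and $(n-2,0)$. In both cases
$\lambda_{n-1}-\lambda_0\ge2>\nu_{n-1}-\nu_0$, again contrary to the
definition of $U$.
\end{proof}

\section{The Root Systems $G_2$ and $F_4$.}

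We number the nodes along the diagram with the short simple roots
first. Weights are again written in the basis $\omega_i$. Words now
denote \emph{coroots}, expanded in the simple coroots, and we write
$\lambda(\gamma)$ for the pairing with a coroot $\gamma$. The positive
coroots, sorted by their coupling, are
\begin{align*}
G_2,\ s:\quad&10,\ 13,\ 23;\qquad\qquad G_2,\ l:\quad 01,\ 11,\ 12;\\
F_4,\ s:\quad&1000,\,0100,\,1100,\,0120,\,1120,\,1220,\,0122,\,1122,\,
 1222,\,1242,\,1342,\,2342;\\
F_4,\ l:\quad&0010,\,0001,\,0011,\,0110,\,1110,\,0111,\,1111,\,0121,\,
 1121,\,1221,\,1231,\,1232.
\end{align*}
We have $\rho=(s,l)$ for $G_2$ and $\rho=(s,s,l,l)$ for $F_4$. The
symbol $[\gamma>M]$ denotes the function of $\lambda$ that equals $1$
if $\lambda(\gamma)>M$ and $0$ otherwise. The letter $N$ denotes a
positive integer.

\begin{lemma}\label{lem:free}
Suppose that the roots of one length have coupling $e\in\{0,1\}$. Let
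$\delta$ be half the sum of the positive ones, and let $R'$ be the
system of the other roots, of type $A_2$ or $D_4$. If the Jacobi
polynomials $\phi'_{\lambda+e\delta}$ of $R'$ are regular for all
$\lambda\in P^+$, then $k$ is semisimple.
\end{lemma}
\begin{proof}
The two systems have the same operator $\Hop$. Their gauge factors
differ by $A^e$, where $A=\prod\sin(\alpha/2)$ is taken over the
positive roots outside $R'$. So
$\sum_{w\in W}w(A^{-e}\phi'_{\lambda+e\delta})$ is an eigenfunction of
$\tHop$. It lies in $\trig(P)^W$ by \cite[Proposition 9]{KM}, and its
leading term is a non-zero multiple of $m_\lambda$.
\end{proof}

\begin{proposition}\label{prop:off}
A point that fails the condition on $S$ and $L$ in
Theorem~\ref{thm:fg} is semisimple.
\end{proposition}
\begin{proof}
The lines $\rho(\gamma)=-N$ on which $S\cup L$ generically misses
$\Zm$ are the following. Each is listed with the positive coroots of
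$R_k$ at a generic point, and with nodes for Lemma~\ref{lem:pivot}.
\begin{align*}
G_2:\quad&s+l=-1\ \ (11_2),\qquad s+3l=-1\ \ (13_1);\\
F_4:\quad&2s+2l=-1\ \ (1120_2,\,1111_3),\qquad 2s+4l=-1\ \ (1122_2),\\
&4s+6l=-1\ \ (1342_1),\qquad 3s+3l=-1,-2\ \ (1221_3),\\
&3s+6l=-1,-2\ \ (1242_2).
\end{align*}
By that lemma none of them is one of the lines that make up $Z$.
Proposition~\ref{prop:link}(ii) settles the case $s,l\notin\{0,1\}$.

Let one coupling be $0$ or $1$. If the other is semisimple for $R'$,
apply Lemma~\ref{lem:free}. By Theorem~\ref{thm:ade}, the points left
for $G_2$ are $(1,-\frac12)$, $(-\frac12,1)$ and $(-\frac32,1)$. The
points left for $F_4$ are
$$s=1,\ \ -l\in\{\tfrac13,\tfrac34,\tfrac15,\tfrac25,\tfrac35\};\qquad
l=1,\ \ -s\in\{\tfrac13,\tfrac23,\tfrac34,\tfrac54,\tfrac74,
\tfrac15,\tfrac25,\tfrac35,\tfrac45,\tfrac65\}.$$
All of these lie outside $Z$, except $(1,-\frac34)$. At that point the
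only positive integral coroot of $R'$ is $1231$, and $\rho(1231)=0$. A
lower weight linked to $\lambda+\delta$ in $R'$ would be $\mu+\delta$,
with $\mu=\lambda-m(\omega_3-\omega_4)$ and $m=\lambda(1231)>0$. But
$\mu(1231)=-m$ forces $\mu_3<0$, so $\mu+\delta$ is not dominant for
$R'$. Proposition~\ref{prop:link}(i) and Lemma~\ref{lem:free} apply.
\end{proof}

\begin{proposition}\label{prop:spor}
The sporadic points are semisimple.
\end{proposition}
\begin{proof}
We verify the hypotheses of Proposition~\ref{prop:link}(iii). When
$R_k=\{\pm\beta\}$ and $\rho_\beta=-N$, the linked pairs are
$\mu<\lambda=\mu+m\beta$ with $\mu_\beta=N-m$.

Consider $G_2$. At $s=-\frac12$ we have $\beta=\omega_1$,
$N\in\{2,3\}$ and $v=[10>1]+[13>N]-[23>N]$. The pairs are
$0<N\omega_1$ and, for $N=3$, $\omega_1<2\omega_1$. The function $v$
vanishes on all their members. At $(s,s-e)$ we have $\beta=\omega_2$.
Either $\rho_\beta\ge0$ and there are no pairs, or
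$N=2e-3s\le2e+2$ and
$$v=[11>N]+[23>2N-e]-[12>N].$$
Here $\mu_2\le e$, so
$\mu(23)=2N-2m-\mu_2\le2N-e<2N+m-\mu_2=\lambda(23)$. Hence
$v(\mu)=v(\lambda)=0$.

For ten of the points of $F_4$ the data are as follows.
$$\begin{array}{l|l|l}
(s,l)&v&\text{linked pairs}\\\hline
(-\frac15,-\frac1{10})&[1122>1]+[1220>1]+[1221>1]&0<\omega_2\\
&\quad-[1222>1]-[1231>1]&\\
(-\frac18,-\frac14)&[1111>1]+[1220>1]+[1242>2]&0<\omega_3,\ \ \omega_1<\omega_2\\
&\quad-[1121>1]-[1342>2]&\\
(\frac1{12},-\frac14)&[1231>1]+[2342>1]-[1232>1]&0<\omega_4\\
s=-\frac13&[1100>1]+[1342>N]-[2342>N]&\mu<\mu+m\omega_1\\
8l\text{ odd},\ e=s-l&[1222>N-e]+[1231>N]-[1232>N]&\mu<\mu+m\omega_4
\end{array}$$
In the first row the positive roots of $R_k$ are $(0,1,-1,1)$ and
$(0,0,1,-1)$. In the second they are $(2,-2,1,0)$ and $(-1,1,0,0)$. In
both rows the two roots are orthogonal, and $\mu+\rho$ is
$R_k$-dominant for $\mu\ne0,\omega_1$. This gives the pairs shown. In
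the first three rows one reads off that $v$ vanishes on them.

In the fourth row $N\in\{2,4\}$, so $\mu$ is one of
$0,\omega_1,\omega_2,\omega_4$, and $\mu(1100)\le1<\lambda(1100)$. In
the fifth row $e\in\{0,1\}$ and $N\le3+3e$, so $\mu_3\le e$ and
$$\mu(1222)=N-m-\mu_3\le N-e<N+m-\mu_3=\lambda(1222).$$
In both rows $v(\mu)=v(\lambda)=0$.

The last two points are $k=(-\frac14+\frac e2,-\frac14-\frac e2)$ with
$e\in\{0,1\}$. They are semisimple for the parabolic subsystem $B_3$,
by Theorem~\ref{thm:bc} and conditions (b), (c) with $p=3$. The simple
roots of $R_k$ are $\beta=(-2,0,1,0)$, $\omega_4-\beta$ and
$(1,-1,1,-1)$, with coroots $0121$, $1111$ and $1120$. The root
$\beta$ belongs to $B_3$. Lemma~\ref{lem:pivot} with node $2$ removes
the third root and leaves a system of type $A_2$.

The weights $\mu$ for which $\mu+\rho$ is not dominant for this system
are $j\omega_1$ and, if $e=1$, $j\omega_1+\omega_2$ and
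$j\omega_1+\omega_4$. One reaches the dominant representative by
adding a multiple of $\beta$, with the following exceptions. For
$\mu=0,\omega_1$, and for $\mu=\omega_2,\omega_4$ if $e=1$, one adds a
multiple of $\omega_4$. For $\mu=2\omega_1$ and $e=1$, one adds
$\beta+\omega_4$. The essential pairs are therefore among
\begin{align*}
e=0:\quad&0<2\omega_4,\quad \omega_1<\omega_1+\omega_4;\\
e=1:\quad&0<3\omega_4,\quad \omega_1<\omega_1+2\omega_4,\quad
 \omega_2<\omega_2+\omega_4,\quad \omega_4<2\omega_4,\\
&2\omega_1<2\omega_1+\omega_4,\quad 2\omega_1<\omega_3+\omega_4 .
\end{align*}
Substitution shows that each of these weights is a zero of
\begin{align*}
v={}&[0120>1]+[1110>1]+[0111>1+e]+[1222>2]+[1231>2+e]\\
&+[2342>3]-[1120>1]-[1111>1]-[0121>1+e]-[1232>2+e].\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
By Propositions \ref{prop:off} and \ref{prop:spor}, it remains to show
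that a semisimple point satisfying the condition on $S$ and $L$ is
sporadic. Each product below has a vanishing denominator, so by
Proposition~\ref{prop:pieri} one of its numerators must vanish.

\emph{The system $G_2$.} By Proposition~\ref{prop:levi},
$s,l\notin\Zm$.

If $s\notin\{0,1\}$ and $s+3l=-N\le-2$, then
$\psi((N-2,1),(N,0))=\frac2{l+1}b_s(0)$ has a pole. So this case is
excluded. If $l\notin\{0,1\}$ and $s+l=-N\le-2$, then
$$\psi((3,N-2),(0,N))=b_s(s)\,b_s(s+1)\,b_s(s+2)\,b_l(0).$$
This forces $s=-\frac12$. Then $s+3l=1-3N$, which was just excluded.

Let $l\notin\{0,1\}$ and $s+2l=-N$. Then neither $l$ nor $s+l$ is an
integer. For $\mu=(N-1-2j,j)$ and $\lambda=\mu+\omega_2$, the half
product is
$$b_l(0)\,b_l(l+j)\,b_s(l+j-1)\,b_s(l+j)\,b_s(l+j+1).$$
Taking $j=0$ gives $e=s-l\in\{0,1,2\}$, so $3s=2e-N$, and $s,l$ have
denominator $3$. If $N\ge2e+3$, then $j=e+1$ leaves no vanishing
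numerator. Hence $s\in\{\pm\frac13,\pm\frac23\}$.

Let $s\notin\{0,1\}$ and $2s+3l=-N$. An integer $s\ge2$ would give
$s+3l\le-3$, so neither $s$ nor $s+2l$ is an integer. Take $\mu=(i,j)$
and $\lambda=\mu+m\omega_1$ with $2i+3j+m=N$. In the half product
formed from $10$ and $11$, only the numerators $2s+r$ with
$i\le r<i+m$ can vanish. Choosing $(i,m)$ among $(0,1)$, $(0,2)$,
$(1,1)$ gives $s=-\frac12$ and $N\not\equiv1\pmod3$. For $N\ge5$ we
can instead take $i\ge2$, a contradiction. So $N\in\{2,3\}$, and the
point is sporadic.

\emph{The system $F_4$.} Assume first that $s,l\notin\{0,1\}$, and
that $k$ is neither $(-\frac14,-\frac14)$ nor $(\frac14,-\frac34)$.
Apply Theorems \ref{thm:ade} and \ref{thm:bc} to the two parabolic
subsystems $A_2$, to $C_3$ (with $g=s$, $\sigma=l$), and to $B_3$
(with $g=l$, $\kappa=2\sigma=s$). We obtain
\begin{equation}\label{eq:L}
2s,\ \ 2l,\ \ s+2l,\ \ 3s+2l,\ \ 2s+2l+1,\ \ 2s+l,\ \ s+3l,\ \ s+4l\
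\notin\ \Zm .
\end{equation}
In each product we cancel proportional linear forms, and we discard
the numerators that are non-zero by \eqref{eq:L}, by
$s,l\notin\{0,1\}$, or by the equation $\rho(\gamma)=-N$ under
consideration. We say that the other numerators \emph{survive}. In the
table, $\gamma$ contributes $b_s(0)$ or $b_l(0)$ to
$\psi(\lambda,\mu)$, and the other contributing coroots are listed
under the pair $\lambda;\mu$.
$$\begin{array}{c|c|l|l}
\gamma&N\ge&\lambda;\ \mu&\text{surviving numerators}\\\hline
1122&2&(N-1,0,0,1);\ (N-1,1,0,0)&\text{none}\\
&&\quad 0001,\,0011,\,0122&\\
1242&3&(N-3,0,1,0);\ (N-2,1,0,0)&2s+2l+1\\
&&\quad 0010,\,0011,\,0120,\,0121,\,0122&\\
1221&3&(0,2,0,N-3);\ (0,0,1,N-2)&3s+1,\ \ 4s+2l+3\\
&&\quad 0100,\,1100,\,0110,\,1110,\,1220&\\
1231&2&(0,0,1,N-2);\ (0,0,0,N)&4s+2l+1\\
&&\quad 0010,\,0110,\,1110,\,0120,\,1120,\,1220&\\
1222&3&(N-3,1,0,1);\ (N-2,0,1,0)&4l+3\\
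&&\quad 0100,\,0001,\,0111,\,0122&\\
1342&2&(N-2,1,0,0);\ (N,0,0,0)&4l+1\\
&&\quad 0100,\,0110,\,0111,\,0120,\,0121,\,0122&
\end{array}$$
We go through the forms of $S\cup L$ that do not appear in
\eqref{eq:L}.

\smallskip
(1) $2s+4l=-N\le-2$. The first row excludes this.

(2) $3s+6l=-N\le-3$. Then $2s+2l=-1$, so $s+4l=1-N$, contrary to
\eqref{eq:L}.

(3) $3s+3l=-N\le-3$. If $s=-\frac13$, one of $l$, $s+l$, $s+2l$ lies
in $\Zm$, contrary to \eqref{eq:L}. If $4s+2l=-3$, then $2s+4l=3-2N$,
contrary to (1).

(4) $3s+4l=-N$. For $N\ge2$ the fourth row gives $4s+2l=-1$, so
$5s=N-2$ and $N\ge3$. The fifth row then gives $l=-\frac34$ and
$s=\frac18$, which is not on the line. For $N=1$ we use
$$\psi(\omega_1,0)=\frac{48\,(6s+6l+1)(s+2l+1)(s+4l+1)(2s+6l+1)}
{(3s+4l+1)(3s+5l+1)(5s+6l+1)^2(5s+6l+2)} .$$
The first numerator vanishes only at $l=-\frac12$, which is excluded,
and the next two are excluded by \eqref{eq:L}. The last gives
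$(-\frac15,-\frac1{10})$.

(5) $4s+6l=-N\le-2$. Then $l=-\frac14$ and $s=(3-2N)/8$. For $N=3$ we
get $2s+l=-1$, which is excluded. For $N\ge4$, add
$\omega_4-2\omega_1$ to both $\lambda$ and $\mu$. The only
non-constant numerator with an integer value is then $4l+3\ne0$. So
$N=2$, which gives $(-\frac18,-\frac14)$.

(6) $3s+5l=-N$. Take $\mu=(N-1)\omega_1$ and $\lambda=\mu+\omega_4$,
and form the half product from $0001$, $0011$, $0111$, $0121$, $0122$,
$1122$, $1222$. The surviving numerators are $2s+4l+1$, $4l+1$, and
$4s+4l+N-e=s-l-e$ for $e=0,1$.

If $2s+4l=-1$, then $s+l=1-N$, and $l=-\frac12$ when $N=1$. This
contradicts \eqref{eq:L} for every $N$.

If $l=-\frac14$, then $s+3l=-(N+1)/3$ is not an integer, so
$s=(5-4N)/12$ has denominator $12$. For $N\ge3$, add
$\omega_4-2\omega_1$ to both weights. The only non-constant numerators
with integer values are then $4l+3$ and $4l+4$, and neither vanishes.
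So $N=1$, which gives $(\frac1{12},-\frac14)$.

If $s-l=e$, then $s+3l=-(N+e)/2$ is not an integer, so $8l=-(N+3e)$ is
odd. For $N\ge4+3e$, take instead
$\mu=(N-4-3e)\omega_1+(1+e)\omega_3$. The only non-constant numerators
with integer values come from $1222$, and they equal $-2$ and $-1$. So
$N\le3+3e$, which gives the five sporadic points with $8l$ odd.

(7) $5s+6l=-N$. Write $N=2j+m$ with $m\in\{1,2\}$. Take
$\mu=j\omega_1$ and $\lambda=\mu+m\omega_1$, and form the half product
from $1000$, $1100$, $1120$, $1220$, $1110$, $1111$, $1121$. The
surviving numerators are among $2-s$ and
$$3s+i,\qquad 4s+2l+i,\qquad 2s+4l+i\qquad(j\le i<j+m).$$
Note that $i<N$. The value $s=2$ gives $4s+6l\le-3$, contrary to (5).
The last two numerators give $s+4l=i-N$ and $3s+2l=i-N$, contrary to
\eqref{eq:L}. So $s=-i/3$, with denominator $3$, and $2s+6l=i-N$ is
odd by \eqref{eq:L}. It follows that $ps+ql$ with $0\le q\le4$ is an
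integer only if $q=0$ and $3\mid p$. Now take $\mu=j\omega_4$ instead.
Only the numerators $3s+r$ with $r<m$ can vanish. Hence $i=1$, $m=2$
and $N\in\{2,4\}$, which gives $(-\frac13,-\frac1{18})$ and
$(-\frac13,-\frac7{18})$.

\smallskip
Finally, let exactly one coupling be $0$ or $1$. If $l\in\{0,1\}$, the
subsystems $A_2$ and $C_3$ give $2s,\,3s+2l\notin\Zm$. This leaves
only the lines of (5) and (7), with $s$ of denominator $4$ and $5$
respectively. If $s\in\{0,1\}$, the subsystems $A_2$ and $B_3$ give
$2l,\,s+3l\notin\Zm$. This leaves only the lines of (4) with $N\ge2$
and those of (6), with $l$ of denominator $4$ and $5$ respectively.

In each case use the first product chosen above for that line, and
omit the factors whose coupling is $0$ or $1$, since they have order
zero. Each remaining numerator is either a positive integer, or an
integer plus a non-zero multiple of the other coupling, the multiplier
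being smaller in absolute value than the denominator. None vanishes,
so the point is defective.
\end{proof}

The smallest sporadic points can be checked directly. For $G_2$, with
short roots of squared length $2$, we have
\begin{align*}
\tHop m_{\omega_1}&=2(1+2s+3l)\,m_{\omega_1}+12s,\\
\tHop m_{\omega_2}&=6(1+s+2l)\,m_{\omega_2}+12s\,m_{\omega_1}+36l .
\end{align*}
On the line $s+2l=-1$ the eigenvalue $0$ is repeated on the span of
$1,m_{\omega_1},m_{\omega_2}$. The Jordan block disappears exactly
when $l(1+2s+3l)=2s^2$, that is, at $(-\frac13,-\frac13)$ and
$(\frac13,-\frac23)$, in agreement with Theorem~\ref{thm:fg}.

\end{document}
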